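\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\law}{\operatorname{law}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Compactly supported Sharma--Mittal subdiffusion from a linear Langevin equation with stationary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Green's function of the Sharma--Mittal subdiffusion equation is known to follow from the generalized Langevin equation with a random diffusion coefficient when $1/3<r<1$. For $r>1$, which includes Tsallis subdiffusion, the Green's function has compact support and no mixture of Gaussians can produce it. We prove that the same linear equation, driven by a stationary non-Gaussian force obeying the fluctuation--dissipation relation, nevertheless produces it exactly in the overdamped case, if and only if $r\le r_c(\alpha)$. For every subdiffusion exponent $\alpha$ the threshold satisfies $1<r_c(\alpha)\le(4-\alpha)/(4-3\alpha)$. Above it, no process with stationary increments has this Green's function, even asymptotically. Tsallis subdiffusion thus has a stationary model without feedback for $q$ close to $1$, and has none for $q>(3+\sqrt{17})/4$.
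\end{abstract}

\section{Introduction}

In subdiffusion the mean-square displacement of a particle grows as
\begin{equation}\label{msd}
\langle (x-x_0)^2\rangle=2D_\alpha t^\alpha,\qquad 0<\alpha<1 .
\end{equation}
Very different mechanisms share this law \cite{mk}. It is also obeyed by solutions of the nonlinear diffusion equations derived from nonextensive entropies \cite{frank}, and one would like to know which random motions these equations describe.

The usual answer is a Langevin equation whose coefficients depend on the probability density itself \cite{borland,frank}. Infinitely many such representations of the porous medium equation have recently been constructed \cite{abr}. Koszto{\l}owicz and Lewandowska \cite{kl} showed that this feedback can be avoided for the Sharma--Mittal entropy with $1/3<r<1$. They used the linear generalized Langevin equation and divided its diffusion coefficient by a Gamma variable. Related randomly scaled Gaussian models are studied in \cite{mm,hju,smm}. The range $r>1$, which contains all of Tsallis subdiffusion, was left out in \cite{kl}. It is beyond such models, because compactly supported $q$-Gaussians are not mixtures of Gaussians \cite{hju}.

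Compactly supported profiles can be obtained from time-changed random flights \cite{do,dg}, or simply by multiplying a random constant by $t^{\alpha/2}$. These constructions, like those with feedback, prescribe only the displacement from a distinguished initial instant. In a stationary medium the displacement should have the same law over every time interval of a given length. This leads to the question of which distributions are marginals of self-similar processes with stationary increments, studied in \cite{ov,vervaat}. We know of no earlier result which places a compactly supported $q$-Gaussian among them when the exponent is less than $1$.

Our aim is to show that the linear Langevin description does extend into the range $r>1$, and that it stops at a finite threshold. In Section~2 we recall the Green's function. In Section~3 we construct the random force and derive the obstruction.

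Several tools are borrowed: wavelet expansions of fractional Brownian motion \cite{mst}, randomized Weierstrass--Mandelbrot series \cite{bl}, changes of a joint density which preserve its marginals \cite{farlie}, and an iteration of Nash--Moser type \cite{moser}. The closest problems we know are the approximation of the fractional Brownian helix in finite dimension \cite{tal} and the realization of prescribed pair correlations by point processes \cite{kls}.

\section{Entropy approach}

The Sharma--Mittal entropy
\[
S[P]=\frac{1-\left(\int P^rdx\right)^{(q-1)/(r-1)}}{q-1}
\]
leads to the equation $\partial_tP=Q\,(\int P^rdx)^{(q-r)/(r-1)}\,\partial_x^2P^r$ \cite{frank}. Let $r>1/3$ and $x_0=0$. The Green's function obeys (\ref{msd}) when $q=2/\alpha-1$ and $Q$ is suitably chosen, and it then reads \cite{kl}
\begin{equation}\label{SM}
P_{SM}(x,t)=\frac{{\rm const}}{\sqrt{D_\alpha t^\alpha}}\left[\left\{1-\frac{(r-1)x^2}{2(3r-1)D_\alpha t^\alpha}\right\}_+\right]^{1/(r-1)} .
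\end{equation}
The case $r=1$ is the Gaussian limit, and $q=r$ is the Tsallis case.

For $r>1$ we put $H=\alpha/2$ and $N=1/(r-1)$. Up to a change of scale, (\ref{SM}) is then the probability density
\begin{equation}\label{pN}
p_N(x)=c_N\left\{1-\frac{x^2}{2N}\right\}_+^N .
\end{equation}
We write $G_v$ for the centred Gaussian density of variance $v$, and $G=G_1$. As $N\to\infty$, $p_N\to G$ locally uniformly with all derivatives. For $N'>N$ the Beta integral gives
\begin{equation}\label{beta}
\{1-x^2\}_+^{N'}={\rm const}\int_0^1\{S^2-x^2\}_+^N(1-S^2)^{N'-N-1}S\,dS ,
\end{equation}
so $p_{N'}$ is a scale mixture of $p_N$.

\section{Stochastic approach}

\subsection{The Langevin equation and the results}

We take the equation used in \cite{kl}, with the memory extending to the remote past:
\begin{equation}\label{gle}
M\ddot x(t)+\frac{F_0}{k_BT}\int_{-\infty}^t(t-t')^{-\alpha}\dot x(t')\,dt'=R(t),
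\end{equation}
\begin{equation}\label{fdt}
\langle R(t)R(t')\rangle=F_0|t-t'|^{-\alpha},\qquad
F_0=\frac{(k_BT)^2}{D_\alpha\Gamma(1-\alpha)\Gamma(1+\alpha)} .
\end{equation}
The force $R$ is a centred, strictly stationary generalized process, and (\ref{gle}) is understood in the spectral sense. The fluctuation--dissipation relation (\ref{fdt}) fixes only the covariance of $R$. We shall choose the rest of its law.

A process $X(t)$, $t\in\mathbb R$, is called \emph{$H$-sssi} if $X(0)=0$, its increments are stationary, and $X(\lambda\,\cdot)$ has the law of $\lambda^HX$ for all $\lambda>0$.

\begin{theorem}\label{T1}
For every compact $I\subset(0,1)$ there is $N_0$ such that, for all $H\in I$ and $N\ge N_0$, some continuous $H$-sssi process has $X(1)$ distributed exactly according to $p_N$.
\end{theorem}

\begin{theorem}\label{T2}
For every $0<\alpha<1$ there is a number $r_c(\alpha)$ with
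\[
1<r_c(\alpha)\le\frac{4-\alpha}{4-3\alpha}
\]
such that the following are equivalent for $r>1/3$.
\begin{itemize}
\item[(a)] $r\le r_c(\alpha)$.
\item[(b)] There is a force $R$ satisfying (\ref{fdt}) for which Eq.~(\ref{gle}) with $M=0$ has a solution with stationary increments, and $x(t_0+t)-x(t_0)$ has the density $P_{SM}(\cdot,t)$ for all $t_0$ and $t>0$.
\item[(c)] For some process with stationary increments, the law of $t^{-\alpha/2}[x(t)-x(0)]$ tends to $P_{SM}(\cdot,1)$ as $t\to\infty$.
\end{itemize}
The force in (b) can be chosen so that, for every $M>0$, Eq.~(\ref{gle}) has a solution with property (c).
\end{theorem}

\begin{corollary}
In the Tsallis case $q=r=2/\alpha-1$, statement (b) holds for all $q$ in some interval $(1,q_0)$. Statement (c) fails for $q>(3+\sqrt{17})/4\approx1.78$.
\end{corollary}

Most of the work is the proof of Theorem~\ref{T1}. We write $p_N$ as a sum of a nearly Gaussian part, a part which fills the tails up to the edge of the support, and a small reserve which absorbs all errors exactly.

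Throughout, $H\in I$. Constants $C,c>0$ may depend on $I$ and on the order of the derivatives involved. They do not depend on other parameters unless we say so. We identify densities with measures.

\subsection{Attainable distributions and the obstruction}

Let $\Cc$ be the set of nonnegative multiples of the laws of $X(1)$, where $X$ is $H$-sssi and $X(1)$ is bounded. We call such processes bounded.

\begin{lemma}\label{Lcone}
The set $\Cc$ is closed under sums, convolutions and dilations. It is also closed under weak limits, series and integrals of finite total mass, provided the supports lie in a common bounded interval. If $x$ has stationary increments and $t^{-H}[x(t)-x(0)]$ converges to a compactly supported law, then this law belongs to $\Cc$.
\end{lemma}

\begin{proof}
Sums correspond to a random choice between processes, and convolutions to adding independent processes. If $|X(1)|\le L$, then $X$ has a version with $|X(t)-X(t')|\le L|t-t'|^H$. Such paths, vanishing at $0$, form a compact set for locally uniform convergence. Both invariances pass to weak limits. This gives closure under limits, and hence under series and integrals.

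For the last statement, take a subsequential limit of $\lambda^{-H}[x(\lambda t)-x(0)]$, $\lambda\to\infty$, at rational $t$. It extends to a H\"older process with stationary increments which has the limiting law, rescaled by $t^H$, at every $t>0$. Average its rescalings over $\lambda\in[1,\lambda_1]$ with weight $d\lambda/(\lambda\ln\lambda_1)$. Any limit point as $\lambda_1\to\infty$ is $H$-sssi and has the same marginals.
\end{proof}

\begin{lemma}\label{Lno}
If $p_N\in\Cc$, then $H(N+3/2)\ge1$.
\end{lemma}

\begin{proof}
Scale $X$ so that $X(1)$ has support $[-1,1]$. Its characteristic function is
\[
\Omega(x)=\Gamma(N+3/2)(2/x)^{N+1/2}J_{N+1/2}(x).
\]
By Hankel's expansion, $\Omega(x)={\rm Re}[b(x)e^{ix}]$ for $x\ge1$, where $b(x)\sim b_0x^{-N-1}$, $b_0\ne0$, and $b^{(n)}(x)=O(x^{-N-1-n})$. Since $\Omega(|t-t'|^H)=\E e^{iX(t)}e^{-iX(t')}$, the function $\Omega(|t|^H)$ is positive definite. Therefore so is
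\[
F(t_0)=\int\Omega(|t|^H)\,e^{-i\omega t}e^{-(t-t_0)^2/2\Delta^2}dt ,
\]
and $|F(\tau)|\le F(0)$. We take $\omega=H\tau^{H-1}$ and $\Delta=\tau^{1-H/2}$, and let $\tau\to\infty$.

In $F(\tau)$ put $t=\tau+\Delta y$. The region $|t-\tau|>\tau/2$ is negligible. The phase $t^H-\omega t$ equals ${\rm const}-H(1-H)y^2/2+o(1)$, which gives a nonzero Gaussian integral. The phase $-t^H-\omega t$ contains in addition the term $-2\omega\Delta y$, with $\omega\Delta\to\infty$. Its contribution is of lower order by the Riemann--Lebesgue lemma. Thus $|F(\tau)|\asymp\tau^{1-H(N+3/2)}$.

In $F(0)$ the region $|t|>\tau/4$ is negligible, so we may cut the integrand off smoothly between $\tau/4$ and $\tau/2$. On $1\le t\le\tau/2$ both phases $t^H\pm\omega t$ have derivative comparable to $t^{H-1}$. The $n$-th derivatives of the Gaussian and of the cutoff are $O(t^{-n})$, uniformly in $\tau$. Each integration by parts therefore gains a factor $t^{-H}$, and $F(0)=O(1)$. The claim follows.
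\end{proof}

\subsection{Nearly Gaussian processes with coupled signs}

Let $\chi$ be smooth, positive on $(0,1)$ and zero elsewhere. Let $b_1\equiv1,b_2,\dots$ be an orthonormal basis of $L^2([0,1]\times[1,2])$, and put
\[
e_j(t)=\int_1^2\!\!\int_0^1b_j(y,\lambda)\,\chi\Big(\frac{t-y}{\lambda}\Big)\lambda^{H-1}dy\,d\lambda .
\]
These functions vanish outside $[0,3]$ and satisfy $|e_j|,|e_j'|\le C$. Moreover $e_1\ge0$, and $e_1\ge c$ on $[1,2]$.

A \emph{grid} consists of scales $\lambda_n=2^{n+U}$ and shifts $\sigma_n$, $n\in\mathbb Z$, where $U$ and the $\sigma_n$ are independent and uniform on $[0,1)$. Define
\begin{gather*}
V_m(t)=\sum_{n,l\in\mathbb Z}\ \sum_{j\le m}a_{nlj}(t)\,\xi_{nlj},\\
a_{nlj}(t)=\lambda_n^H\big[e_j(t/\lambda_n-\sigma_n-l)-e_j(-\sigma_n-l)\big].
\end{gather*}
The $\xi_{nlj}$ are independent of each other and of the grid. Their density is proportional to $G(x)\zeta_0(x/m)$, where $\zeta_0$ is smooth, even, nonincreasing in $|x|$, equal to $1$ near $0$, and supported in $[-1,1]$.

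For each $n,j$ at most eight numbers $a_{nlj}(1)$ are nonzero, and they are bounded by $C\lambda_n^H\min(1,\lambda_n^{-1})$. Hence $m\sum|a_{nlj}(1)|\le L_m$, where $L_m=Cm^2$. The law of the grid is invariant under translations and dilations, up to relabelling. So $V_m$ is $H$-sssi and $|V_m(1)|\le L_m$.

By Parseval's identity, for every grid,
\begin{equation}\label{pars}
\sum_{n,l}\sum_{j\ge1}a_{nlj}(1)^2=\int_0^\infty\!\!\int_{\mathbb R}\Big[\chi\Big(\frac{1-y}\lambda\Big)-\chi\Big(\frac{-y}\lambda\Big)\Big]^2\lambda^{2H-2}dy\,d\lambda .
\end{equation}
We normalize $\chi$ so that this equals $1$.

\begin{lemma}\label{LV}
As $m\to\infty$, the law of $V_m(1)$ tends to $G$, uniformly in $H$. There is $m_0$ such that for $m\ge m_0$ this law has an even density $\varphi_m$, and for all real $z$
\begin{equation}\label{subg}
\E e^{zV_m(1)}\le e^{z^2/2},\qquad|\varphi_m^{(n)}(x)|\le C(1+|z|)^ne^{z^2/2-zx}.
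\end{equation}
The bounds (\ref{subg}) also hold conditionally on the grid, and after deleting any terms whose scale is smaller than a fixed constant.
\end{lemma}

\begin{proof}
The level $n$ contributes at most $C\lambda_n^{2H}\min(1,\lambda_n^{-2})$ to (\ref{pars}). At finitely many levels the functions being expanded form a compact subset of $L^2$. So the series (\ref{pars}) converges uniformly in the grid and in $H$. Couple each $\xi_{nlj}$ monotonically with a standard Gaussian variable. It follows that $V_m(1)$ tends to $G$ in the quadratic Wasserstein distance.

Uniform convergence also shows that, for $m\ge m_0$, some coefficient $a=a_{nlj}(1)$ at a level $|n|\le C$ has $|a|\ge c$. The variable $|\xi|$ is stochastically smaller than the modulus of a standard Gaussian, so $\E e^{z\xi}\le e^{z^2/2}$. The $n$-th derivative of the density of $a\xi$ is at most $C(1+|z|)^ne^{a^2z^2/2-zx}$. Convolution with the remaining terms multiplies this bound by at most $e^{(1-a^2)z^2/2}$.
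\end{proof}

We put $V_*=V_{m_0}/L_{m_0}$. The density $\varphi_*$ of $V_*(1)$ is smooth, even, and supported in $[-1,1]$.

The next lemma is the main device. It correlates the signs of two small pulses lying far apart. A displacement is affected only if it begins in one pulse and ends in the other, and the effect is exactly linear.

\begin{lemma}\label{Lcoup}
Let $Y$ be $H$-sssi, independent of $V_m$, with $|Y(1)|\le L$. Let $m\ge m_0$ and $\rho>0$, and let $K$ be an integer exceeding a fixed constant. There are a linear map $u\mapsto e$ and a probability density $\tilde\varphi\le Ce^{-x^2/4}$ on $[-L_m,L_m]$ such that, with $\tilde\varphi_\rho(x)=\rho^{-1}\tilde\varphi(x/\rho)$,
\begin{equation}\label{coup}
\law\big(Y(1)+\rho V_m(1)\big)+(u*\tilde\varphi_\rho+e)''\in\Cc
\end{equation}
for every continuous $u$ satisfying
\begin{equation}\label{cap}
|u(x)|\,dx\le c_1\rho^2K^{-2-2H}\law Y(1).
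\end{equation}
Here $c_1>0$ depends only on $I$. The function $e$ vanishes at distance greater than $\rho L_m+CLK^{-H}$ from the support of $u$, and
\begin{equation}\label{err1}
|e^{(n)}|\le C\|u\|_{L^1}LK^{-H}\rho^{-n-2}.
\end{equation}
Suppose also that $Y$ is a copy of $V_m$ multiplied by a number in $(0,1]$, that $\rho\le1/4$, and that $u$ is supported in $[-A,A]$, where the density of $Y(1)$ is at least $d$. Then
\begin{equation}\label{err2}
|e^{(n)}(x)|\le C(A,\rho)\,d^{-1}\|u\|_\infty K^{-H}e^{-x^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take the $\sigma_n$ uniform on $[0,2K)$, which does not change the law of $V_m$. For each $n$ and each $l\in2K\mathbb Z$ form the pair $\xi=\xi_{n,l,1}$, $\xi'=\xi_{n,l+K,1}$. Associate with it
\[
\bar Y=(K\lambda_n)^{-H}\big[Y(t_0+K\lambda_n)-Y(t_0)\big],\qquad t_0=\lambda_n(\sigma_n+l).
\]
Given the grid, $\bar Y$ has the law of $Y(1)$. Fix a measurable function $\beta$ with $|\beta|\le1$. Given $Y$ and the grid, multiply the joint density of each pair by
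\[
1+\beta(\bar Y)\sgn\xi\,\sgn\xi' ,
\]
keeping different pairs independent. This rule commutes with translations and dilations. So the resulting process $X_\beta=Y+\rho V_m$ is bounded and $H$-sssi. The conditional law of each single variable is unchanged.

Both members of a pair enter $V_m(1)$ only if $0$ lies in the support of the first pulse and $1$ in that of the second. This forces $|1/\lambda_n-K|\le3$. For large $K$, therefore, at most one pair does so. Let $a\le0\le a'$ be its coefficients, with $a=a'=0$ if there is none.

With probability at least $cK^{-2}$ some pair has $1/\lambda_n\in[K,K+\frac12]$ and $-\sigma_n-l\in[1,\frac32]$. In that case $|a|,a'\ge cK^{-H}$. With expectations taken in the uncoupled model, this gives
\[
\mu:=\E|aa'\xi\xi'|\ge c_1K^{-2-2H}.
\]

For a smooth test function $F$ we have exactly
\[
\E F(X_\beta(1))-\E F(X_0(1))=\E\big[{\bf 1}_{aa'\ne0}\,\beta(\bar Y)\sgn\xi\,\sgn\xi'\,F(Y(1)+\rho V_m(1))\big].
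\]
Averaging over the two signs produces a mixed second difference of $F$. The right side thus equals
\begin{equation}\label{mixed}
-\rho^2\mu\,\tilde\E\big[\beta(\bar Y)F''(Y(1)+\rho\tilde V)\big].
\end{equation}
Here $\tilde\E$ is the expectation with weight $|aa'\xi\xi'|/\mu$. The variable $\tilde V$ is $V_m(1)$ with $\xi$ and $\xi'$ multiplied by independent variables uniform on $[-1,1]$. Under $\tilde\E$ the process $Y$ keeps its law and is independent of the grid and of $\tilde V$.

Let $\hat\varphi$ be the conditional density of $\tilde V$ given the grid, and let $\tilde\varphi=\tilde\E\hat\varphi$. Apply Lemma~\ref{LV} with the pair deleted. Since $|a|,a'\le CK^{-H}$, we get $|\hat\varphi^{(n)}(x)|\le Ce^{-x^2/4}$.

Let $\dot u$ be the density of $u\,dx$ with respect to $\law Y(1)$, and choose $\beta=-\dot u/(\rho^2\mu)$. This is allowed by (\ref{cap}). Then (\ref{mixed}) gives (\ref{coup}) with
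\[
e(x)=\tilde\E\big[\dot u(\bar Y)\{\hat\varphi_\rho(x-Y(1))-\hat\varphi_\rho(x-\bar Y)\}\big].
\]

It remains to estimate $e$. The difference $\Delta=Y(1)-\bar Y$ is the sum of $Y(t_0)$, of $Y(1)-Y(t_0+K\lambda_n)$, and of $((K\lambda_n)^H-1)\bar Y$. Given the grid, each term is distributed as $Y(1)$ times a factor of modulus at most $CK^{-H}$. Hence $|\Delta|\le CLK^{-H}$, which gives the statement on supports. Together with $\tilde\E|\dot u(\bar Y)|=\|u\|_{L^1}$, it gives (\ref{err1}).

For (\ref{err2}) use $|\dot u|\le\|u\|_\infty/d$ and $|\hat\varphi_\rho^{(n+1)}(x-y)|\le C(\rho)e^{2y^2-x^2}$. Between $\bar Y$ and $Y(1)$ we have $y^2\le2A^2+2\Delta^2$. Finally, $\tilde\E(|\Delta|e^{4\Delta^2})\le CK^{-H}$ by (\ref{subg}).
\end{proof}

\subsection{A process with a sharp edge}

Let $w$ have period $6$ and be linear between the points $(0,0)$, $(1,1)$, $(3,1)$, $(4,0)$, $(6,0)$. For large $B$ put
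\[
W_B(t)=\sum_{n\in\mathbb Z}\lambda_n^H\big[w(t/\lambda_n+\sigma_n)-w(\sigma_n)\big],\qquad\lambda_n=B^{n+U},
\]
where the $\sigma_n$ are now uniform on $[0,6)$. This process is bounded, symmetric and $H$-sssi.

The term of $W_B(1)$ with $B^{-1/2}\le\lambda_n<B^{1/2}$ is
\[
Z=\tau^{-H}[w(\sigma+\tau)-w(\sigma)],
\]
with $\ln\tau$ uniform on an interval of length $\ln B$ centred at $0$. Summing the other terms, we find
\begin{equation}\label{WZ}
|Z|\le1,\qquad|W_B(1)-Z|\le CB^{-b},\qquad b=\tfrac12\min(H,1-H).
\end{equation}

If $Z>x>2^{-H}$, then $\tau<2$, and the interval $[\sigma,\sigma+\tau]$ meets only one ramp of $w$. For $2^{-H}<x<1$ it follows that
\[
6\ln B\ \Pr(Z>x)=\int_{x^{1/(1-H)}}^{x^{-1/H}}(1+\tau-2x\tau^H)\frac{d\tau}\tau .
\]
On this interval the density of $Z$ is therefore $\Lambda(-\ln x)/(6x\ln B)$, where
\[
\Lambda(y)=\frac{1+(1-H)e^{y/H}-(2-H)e^{-y/(1-H)}}{H(1-H)} .
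\]
We have $\Lambda(0)=0$ and $\Lambda'(0)=H^{-2}(1-H)^{-2}$. So for small $\varepsilon$
\begin{equation}\label{edge}
\Pr(Z\ge1-\varepsilon)\ge c\,\varepsilon^2/\ln B .
\end{equation}

The Laplace transform of $\Lambda$ is
\[
\frac{z-1}{H(1-H)\,z\,(Hz-1)\,((1-H)z+1)} .
\]
Let $\partial=-x\,d/dx$, and define for $x>0$
\begin{gather*}
Jf(x)=\frac1x\int_x^\infty yf(y)\,dy,\\
\Lc f=H(1-H)\,\partial\,(H\partial-1)\big((1-H)\partial+1\big)Jf .
\end{gather*}
Note that $(\partial-1)Jf=xf$. Taking Laplace transforms in the variable $-\ln x$, we obtain for every $f\in C^2$ which vanishes for large $x$
\begin{equation}\label{inv}
f(x)=\frac1x\int_x^\infty\Lambda\Big(\ln\frac Sx\Big)\,\Lc f(S)\,\frac{dS}S .
\end{equation}

\subsection{Exact absorption of errors}

Fix an integer $k\ge17+12/\min I$.

\begin{lemma}\label{Lflex}
For small $\varepsilon$ and $1\le a\le1/\varepsilon$ there is an even probability density $\kappa\in\Cc$, supported in $|x|\le a+7\varepsilon$, with $|\kappa^{(n)}|\le C\varepsilon^{-n-1}$ and the following property. If $u\in C^k$ is supported in $[-a,a]$ and $\|u\|_{C^k}\le\varepsilon^{k+4}$, then $\kappa+u''\in\Cc$.
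\end{lemma}

\begin{proof}
Choose $B$ so that the error in (\ref{WZ}) equals $\varepsilon/(2a+8\varepsilon)$. Let
\[
Y=(a+4\varepsilon)SW_B+\varepsilon V_*',
\]
where $S$ is uniform on $[-1,1]$, $V_*'$ is a copy of $V_*$, and all are independent. Then $|Y(1)|\le a+6\varepsilon$. By (\ref{edge}), $(a+4\varepsilon)|W_B(1)|\ge a+3\varepsilon$ with probability at least $c\varepsilon^5$. So the density of $Y(1)$ is at least $c\varepsilon^6$ on $|x|\le a+2\varepsilon$.

Put $\rho_j=2^{-j-1}\varepsilon$ and $K_j=\lceil\rho_j^{-6/H}\rceil$, and define
\[
\kappa=\sum_{j\ge0}2^{-j-1}\law\big(Y(1)+\rho_jV_*(1)\big).
\]
The bounds on the derivatives of $\kappa$ come from the term $\varepsilon V_*'$.

Starting from $u_0=u$, define
\[
u_{j+1}=u_j-u_j*\phi_j-e_j .
\]
Here $\phi_j$ and $e_j$ are the smoothing density and the error which Lemma~\ref{Lcoup} assigns to $u_j$, for the noise $\rho_jV_*$ and $K=K_j$. The density $\phi_j$ is supported in $[-\rho_j,\rho_j]$. At step $j$ the support grows by at most $2\rho_j$, so it stays in $|x|\le a+2\varepsilon$.

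Let $A_j=\|u_j\|_\infty$ and $M_j=\|u_j^{(k)}\|_\infty$. Since $a+6\varepsilon\le1/\rho_j$, Eq.~(\ref{err1}) gives $|e_j^{(n)}|\le C\rho_j^{2-n}A_j$. The Landau--Kolmogorov inequality $\|u_j'\|_\infty\le2A_j^{1-1/k}M_j^{1/k}$ then yields
\[
A_{j+1}\le2\rho_jA_j^{1-1/k}M_j^{1/k}+C\rho_j^2A_j,\qquad
M_{j+1}\le2M_j+C\rho_j^{2-k}A_j .
\]
With $Q=2^{k+2}$ we claim that
\[
A_j\le3^j\varepsilon^4(Q\rho_j)^k,\qquad M_j\le3^j\varepsilon^4 .
\]
This holds for $j=0$. It passes from $j$ to $j+1$ because, for small $\varepsilon$, we have $2/Q+C\rho_j^2\le2^{-k}$ and $C\rho_j^2Q^k\le1$.

Condition (\ref{cap}) for the function $2^{j+1}u_j$ follows from $2^{j+1}A_j\le c\,\varepsilon^6\rho_j^{14+12/H}$. This inequality holds for small $\varepsilon$ by the choice of $k$. Hence
\[
2^{-j-1}\law\big(Y(1)+\rho_jV_*(1)\big)+(u_j-u_{j+1})''\in\Cc .
\]
We sum over $j$, using $A_j\to0$ and Lemma~\ref{Lcone}.
\end{proof}

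We now place copies of this density at all distances from the edge of $p=p_N$. Write $p=c_Ne^{-\psi}$, with $\psi=\infty$ outside the support. Then
\[
\psi'=xe^{\psi/N},\qquad\psi''\ge1,\qquad x^2\le2\psi,\qquad\psi(\vartheta x)\le\vartheta^2\psi(x)\quad(0\le\vartheta\le1).
\]
Put $s=3k+10$ and $s_1=k+5+(k+1)(s+k+6)$. Fix $\theta>0$ so small that
\begin{equation}\label{theta}
2^H(1-s_1\theta)\ge1+(s+1)\theta\qquad\text{for all }H\in I .
\end{equation}
In particular $s\theta<1/2$. From now on constants may depend on $\theta$, and $N$ is large in terms of $\theta$. Then $|p^{(n)}|\le Ce^{-(1-\theta)\psi}$ for $n\le k+3$.

Define $x_i>0$ by $\psi(x_i)=i$, and put $\varepsilon_i=e^{-\theta i}$. We have
\[
x_i\le\sqrt{2i},\qquad x_{i+1}-x_i\ge(2i+2)^{-1/2}e^{-(i+1)/N},
\]
and $x_i\ge\sqrt i$ if $N\ge i$. So we may fix $i_0$, independent of $N$, such that for $i\ge i_0-2$ the number $\varepsilon_i$ is small, $1\le x_i\le1/\varepsilon_i$, and $x_{i+1}-x_i\ge7\varepsilon_i$.

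Let $\kappa_i$ be the density of Lemma~\ref{Lflex} with $a=x_i$ and $\varepsilon=\varepsilon_i$. The reserve is
\[
\kappa=\sum_{i\ge i_0}e^{-i}\varepsilon_i^{k+6}\kappa_i .
\]
Only indices $i\ge\psi(x)-1$ contribute at the point $x$. Thus
\begin{equation}\label{res}
\int\kappa\le\tfrac14,\qquad|\kappa^{(n)}|\le Ce^{-(1+2\theta)\psi}\quad(n\le k+3).
\end{equation}

Put $\|u\|_*=\max_{n\le k}\sup e^{(1+s\theta)\psi}|u^{(n)}|$. There is $c_0>0$, independent of $N$, such that
\begin{equation}\label{abs}
\|u\|_*\le c_0\quad\Longrightarrow\quad\kappa+u''\in\Cc .
\end{equation}
To see this, take a smooth partition of unity whose $i$-th member is supported in $x_{i-2}\le|x|\le x_i$, or in $|x|\le x_{i_0}$ for $i=i_0$. Its $n$-th derivatives can be taken $O(\varepsilon_i^{-n})$. The $i$-th piece of $u$ then has $C^k$ norm at most $Cc_0e^{-i}\varepsilon_i^{s-k}$. For $Cc_0\le1$ this is at most $e^{-i}\varepsilon_i^{k+6}\cdot\varepsilon_i^{k+4}$, so Lemma~\ref{Lflex} applies to every piece.

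\subsection{Filling the tails}

\begin{lemma}\label{Lfill}
Given $A_1,x_*,c_2>0$, there is $i_1$ with the following property for all large $N$. Let $f\in C^{k+3}$ be even, with
\begin{equation}\label{hyp}
|f^{(n)}|\le A_1e^{-(1-2\theta)\psi}\quad(n\le k+3),\qquad\Lc f\ge0\quad(x\ge x_*).
\end{equation}
Then there is an even $\Phi\in\Cc$ with $\int\Phi\le1/4$ and $\|\Phi\|_{C^k}\le CA_1$, such that
\[
|(f-\Phi)^{(n)}|\le c_2e^{-(1+s\theta)\psi}\qquad\text{for }\psi\ge i_1,\ n\le k .
\]
\end{lemma}

\begin{proof}
Take $i_1>x_*^2+1$ large and $N\ge i_1$. Choose smooth $\zeta_i\ge0$, $i\ge i_1$, supported in $[x_{i-1},x_{i+1}]$, with sum $1$ on $[x_{i_1},\sqrt{2N})$ and $|\zeta_i^{(n)}|\le C\varepsilon_i^{-n}$. Put $g_i=\zeta_i\Lc f\ge0$ and
\[
f_i(x)=\frac1x\int_0^\infty\Lambda(y)\,g_i(xe^y)\,dy .
\]
By (\ref{inv}), $\sum_if_i=f$ for $x\ge x_{i_1}$.

The function $\Lc f$ is a linear combination of $Jf$, $xf$, $x^2f'$ and $x^3f''$. Any fixed power of $x_{i+1}$ is $O(\varepsilon_i^{-1})$. Hence
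\[
\|g_i\|_{C^{k+1}}\le CA_1e^{-i}\varepsilon_i^{-k-4},\qquad
\|f_i\|_{C^{k+1}[1/2,\infty)}\le CA_1e^{-i}\varepsilon_i^{-k-5}.
\]

Choose $\rho_i=\varepsilon_i^{s+k+6}$ and $B_i^{-b}=\varepsilon_i^{s+k+7}\rho_i^{k+2}$. Let $\Phi=\sum_{i\ge i_1}\Phi_i$, where
\[
\Phi_i=6\ln B_i\int g_i(S)\,\law\big(SW_{B_i}(1)+\rho_iV_*(1)\big)\frac{dS}S\ \in\Cc .
\]
The density $\Phi_i$ is even and supported in $|x|\le x_{i+2}$. Its mass is at most $CA_1e^{-i}\varepsilon_i^{-k-5}$, and so
\begin{equation}\label{crude}
\|\Phi_i\|_{C^k}\le CA_1e^{-i}\varepsilon_i^{-s_1}.
\end{equation}
This gives the asserted bounds on $\int\Phi$ and $\|\Phi\|_{C^k}$.

By (\ref{WZ}), replacing $W_{B_i}(1)$ with $Z$ changes $\Phi_i$ by at most $CA_1e^{-i}\varepsilon_i^{s+1}$ in $C^k$. After this replacement, on $x>2^{-H}x_{i+1}+\rho_i$, the density is $f_i$ convolved with the law of $\rho_iV_*(1)$. The convolution changes $f_i$ by at most $\rho_i\|f_i\|_{C^{k+1}}$. For large $i_1$ we conclude that
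\begin{equation}\label{fine}
|(\Phi_i-f_i)^{(n)}(x)|\le CA_1e^{-i}\varepsilon_i^{s+1}\qquad(x\ge2^{-H/2}x_{i+1},\ n\le k).
\end{equation}

Fix $x\ge x_{i_1}$. Only indices $i\ge\psi(x)-2$ contribute to $f-\Phi$. Those covered by (\ref{fine}) contribute at most $CA_1e^{-(1+(s+1)\theta)\psi}$. The others have $x<2^{-H/2}x_{i+1}$, and hence $i\ge2^H\psi(x)-1$. For them we use (\ref{crude}) and the bound on $f_i$. By (\ref{theta}), their sum obeys the same estimate.

The total is at most $CA_1e^{-\theta i_1}e^{-(1+s\theta)\psi}$, with $C$ independent of $i_1$. It remains to take $i_1$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

For $\delta,\rho\in(0,1/4]$ let $Y=(1-\delta-\rho^2)^{1/2}V_m'$, where $V_m'$ is an independent copy of $V_m$. Let $\nu$ be the density of $Y(1)+\rho V_m(1)$, and define $f$ by
\begin{equation}\label{deff}
p=(1-\delta)\nu+\delta(\kappa+f).
\end{equation}

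\medskip\noindent\emph{Step 1.} We show that (\ref{hyp}) holds with $A_1$ and $x_*$ independent of $\delta$ and $\rho$, provided that first $m$ and then $N$ are taken large.

Consider
\[
f_\infty=\frac{G-(1-\delta)G_{1-\delta}}\delta=G+\frac{1-\delta}{2\delta}\int_{1-\delta}^1G_v''\,dv .
\]
Its derivatives satisfy $|f_\infty^{(n)}|\le C(1+|x|)^{n+2}G$. We have $JG=G/x$ and $JG_v''=(x/v+1/x)G_v$. Hence $\Lc G/G$ and $\Lc G_v''/G_v$ are Laurent polynomials with leading terms $H^2(1-H)^2x^5$ and $H^2(1-H)^2x^7/v^4$. So $\Lc f_\infty\ge4G$ beyond a fixed $x_*$.

By (\ref{subg}), $|\nu^{(n)}|\le C(1+|x|)^ne^{-x^2/(2-2\delta)}$ for all $n$, uniformly in $m$. Also $\nu\to G_{1-\delta}$ weakly as $m\to\infty$. Together these facts imply
\[
\sup_x\,(1+|x|)^3\,|(\nu-G_{1-\delta})^{(n)}|/G\to0 ,
\]
uniformly in $H$. For large $m$, the function $(G-(1-\delta)\nu)/\delta$ thus obeys the same derivative bounds as $f_\infty$. Its image under $\Lc$ is at least $3G$ for $x\ge x_*$.

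Choose $x_{**}$ beyond the support of $\nu$, with $e^{\theta x_{**}^2/2}\ge1/\delta$. On $|x|\le x_{**}$ we let $N\to\infty$. There $p\to G$ with derivatives and $\psi\to x^2/2$, while $Jp\to JG$ on $[x_*,x_{**}]$. So on this region $f+\kappa$ satisfies the derivative bounds in (\ref{hyp}), and $\Lc(f+\kappa)\ge2p$ for $x\ge x_*$.

For $|x|\ge x_{**}$ we have $f+\kappa=p/\delta$ and $1/\delta\le e^{\theta\psi}$, which gives the derivative bounds. To find the sign, put $z=x\psi'\ge x^2$. Then
\[
Jp=\frac N{N+1}\,\frac{xp}z,\qquad\partial Jp=\Big[1+\Big(1+\frac1N\Big)z\Big]Jp,\qquad\partial z=-2z-\frac{z^2}N .
\]
Therefore $\Lc p=H^2(1-H)^2z^3Jp\,[1+O(1/z+1/N)]$, which is at least $2p$ beyond a fixed $x_*$.

Finally, (\ref{res}) gives $|\Lc\kappa|\le2p$ beyond a fixed $x_*$. This proves (\ref{hyp}).

\medskip\noindent\emph{Step 2.} Take $\Phi$ from Lemma~\ref{Lfill}, and put $h=f-\Phi$. By (\ref{deff}),
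\[
m_1:=\int h=1-\int\kappa-\int\Phi>0 .
\]
Let $A=\sqrt{2i_1}+1$. Let $\zeta$ be an even cutoff with fixed derivative bounds, equal to $1$ on $|x|\le A-1$ and to $0$ on $|x|\ge A$. Define
\[
h_1=(1-\zeta)h-\varphi_*\int(1-\zeta)h,\qquad h_0=h-h_1-m_1\varphi_* .
\]
Both functions are even and have zero integral. So $h_j=u_j''$, where $u_j(x)=\int_x^\infty(y-x)h_j(y)\,dy$ is even.

For $y\ge x\ge0$ we have $\psi(y)\ge\psi(x)+(y-x)^2/2$. Hence $\|u_1\|_*\le Cc_2$, with $C$ independent of $i_1$. We fix $c_2$ so that $\|u_1\|_*\le c_0/2$, and this fixes $i_1$ and $A$. The function $u_0$ is supported in $[-A,A]$ and satisfies $\|u_0\|_{C^{k+1}}\le A_2$. Neither $A$ nor $A_2$ depends on $\delta,\rho,m,N$.

\medskip\noindent\emph{Step 3.} We now choose $\rho$, $K$, $\delta$, $m$ and $N$, in this order. Let $\tilde\varphi_\rho$ and $e$ be assigned to $u_0$ by Lemma~\ref{Lcoup}. Since $\tilde\varphi\le Ce^{-x^2/4}$ and $\rho\le1/4$, for $n\le k$ we have
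\[
|(u_0-u_0*\tilde\varphi_\rho)^{(n)}(x)|\le A_2\rho\int|y|\,{\bf 1}_{|x|\le A+\rho|y|}\,\tilde\varphi(y)\,dy\le C(A)A_2\rho\,e^{-x^2}.
\]
Choose $\rho$ so that this is at most $c_0e^{-x^2}/4$.

For large $m$, the density of $Y(1)$ on $[-A,A]$ is at least some $d(A)>0$. Choose $K$ so that the bound (\ref{err2}) is at most $c_0e^{-x^2}/4$ for $n\le k$. Choose $\delta$ so that $\delta u_0/(1-\delta)$ satisfies (\ref{cap}). Then choose $m$ as required here and in Step~1.

The function
\[
u_2=u_0-u_0*\tilde\varphi_\rho-e
\]
is supported in an interval independent of $N$. Take $N$ large enough for Steps~1 and~2, and so that $(1+s\theta)\psi\le x^2$ on this interval. Then $\|u_2\|_*\le c_0/2$.

Equation (\ref{deff}) now becomes
\[
p=(1-\delta)\Big[\nu+\frac{\delta}{1-\delta}(u_0*\tilde\varphi_\rho+e)''\Big]
+\delta\big[\kappa+(u_1+u_2)''\big]+\delta\Phi+\delta m_1\varphi_* .
\]
The first bracket lies in $\Cc$ by (\ref{coup}), and the second by (\ref{abs}). The last two terms lie in $\Cc$ by construction. Hence $p_N\in\Cc$. All choices were uniform in $H\in I$, which proves Theorem~\ref{T1}.\qed

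\subsection{Proof of Theorem~\ref{T2} and of the corollary}

Let $H=\alpha/2<1/2$. The set of $N$ with $p_N\in\Cc$ is nonempty by Theorem~\ref{T1}. It is bounded below by $1/H-3/2>0$ by Lemma~\ref{Lno}. By Lemma~\ref{Lcone} and (\ref{beta}), it is closed and contains every number larger than one of its elements. So it is a half-line $[N_c,\infty)$. Put $r_c=1+1/N_c$. The inequality $N_c\ge2/\alpha-3/2$ is the stated bound on $r_c$.

Clearly (b) implies (c). If (c) holds and $r>1$, then $p_N\in\Cc$ by Lemma~\ref{Lcone}. So (c) implies (a).

Assume (a). There is an $H$-sssi process $X$ whose marginals are (\ref{SM}). For $r>1$ this follows from the definition of $r_c$. For $r\le1$ we take fractional Brownian motion with a random amplitude, using the Gamma mixing of \cite{kl}.

The process $X$ is centred and satisfies (\ref{msd}). It therefore has the spectral representation
\[
X(t)=\int(e^{i\omega t}-1)\,d\hat X(\omega),\qquad
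\E|d\hat X|^2=\frac{D_\alpha\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi|\omega|^{1+\alpha}}\,d\omega .
\]
The friction term in (\ref{gle}) has the Fourier multiplier $\eta(i\omega)^\alpha$, where $\eta=F_0\Gamma(1-\alpha)/k_BT$. Define
\[
R(t)=\eta\int(i\omega)^\alpha e^{i\omega t}d\hat X(\omega).
\]
This force is a linear functional of the increments of $X$ which commutes with time shifts, so it is strictly stationary. Its spectral density is
\[
\pi^{-1}F_0\Gamma(1-\alpha)\sin(\pi\alpha/2)\,|\omega|^{\alpha-1},
\]
which is that of the covariance (\ref{fdt}). For $M=0$, the process $x=X$ solves (\ref{gle}). This proves (b).

For $M>0$, the same force gives the solution
\[
x(t)=X(t)+\int(e^{i\omega t}-1)\frac{M\omega^2}{\eta(i\omega)^\alpha-M\omega^2}\,d\hat X(\omega),
\]
which has stationary increments. The fraction is bounded, and is $O(|\omega|^{2-\alpha})$ near $0$. Hence $\E[x(t)-X(t)]^2$ is bounded in $t$, and $x$ has property (c).

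In the Tsallis case $H=1/(1+q)$ and $N=1/(q-1)$. As $q\downarrow1$ we have $H\to1/2$ and $N\to\infty$, so Theorem~\ref{T1} applies with $I=[1/4,1/2]$. The condition of Lemma~\ref{Lno} reads $2q^2-3q-1\le0$. This proves the corollary.\qed

\section{Final remarks}

We have extended the linear Langevin interpretation of Sharma--Mittal subdiffusion from $1/3<r<1$ to $1/3<r\le r_c(\alpha)$, with $r_c(\alpha)>1$. The friction kernel and the covariance of the force are those of \cite{kl}. The force is additive and stationary, and its law is fixed in advance. For $r>1$ the overdamped particle obeys a strict bound $|x(t)-x(t')|\le{\rm const}\,|t-t'|^{\alpha/2}$, and its displacement over every time interval has the law (\ref{SM}).

The range cannot be enlarged by changing the model while keeping stationary increments. In particular, Tsallis subdiffusion with $\alpha<(7-\sqrt{17})/4\approx0.72$ necessarily has nonstationary increments.

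We have not determined the value of $r_c(\alpha)$. Our upper bound is explicit, but the proof of $r_c>1$ gives no useful numerical estimate. The force is obtained from a mixture of processes. We do not claim that it is ergodic, or that it arises from a particular microscopic bath.

\end{document}
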